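# Stable marriage with random proposers: a conjecture of Knuth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gale–Shapley algorithm with $n$ men and $n$ women, where the men rank the women uniformly at random and the women's lists are fixed and arbitrary. Knuth conjectured in 1976 that the expected number of proposals is smallest when all women have the same list, in which case it equals $(n+1)H_n-n$. We prove this for every $n$, extend it to markets with fewer men than women, and determine all cases of equality. The proof represents the proposals as a marked Poisson process whose repeated marks are deleted, and bounds the expected number of deletions through a probability-preserving injection.

## 1 Introduction

The algorithm of Gale and Shapley [5] finds a stable matching by letting men propose to women in order of preference. The number of proposals measures its running time. It also measures how well the men fare, since it is the sum of the ranks that they give to their wives. In the classical average-case setting, $n$ men have independent uniformly random lists, while the lists of the $n$ women are arbitrary.

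Write $H_n=1+1/2+\dots+1/n$. Wilson [13] bounded the expected number of proposals by $nH_n$ through a comparison with the coupon collector. Knuth [8] improved this to $(n-1)H_n+1$, and showed that the mean is $nH_n-O(\log^4 n)$ when the women's lists are uniformly random as well. That fully random model is now well understood; see Pittel [11] and, for unequal sides, Ashlagi, Kanoria and Leshno [1].

If the women share one list, the men simply choose one after another, and the mean is exactly $(n+1)H_n-n$. Knuth [8] conjectured that no choice of the women's lists gives a smaller mean. He later showed that the same value arises for the Shapley–Scarf allocation of indivisible goods [9]. To our knowledge the conjecture has remained open. It is delicate because the upper bound exceeds the conjectured minimum by less than $n$, and because the minimum is also attained by lists that are not all equal.

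Our starting point is the treatment of finite-pool queues by Bet, van der Hofstad and van Leeuwaarden [2]. They write the arrivals from a finite pool as a Poisson process with uniform marks, minus the points whose marks are repeats. The depletion of the pool is then carried by a single counting process, which they bound by comparison. In stable marriage, the discrete form of this device is the "amnesia" of Wilson and Knuth. Each man has his own pool of women, and the women's lists only decide against whose pool a point is checked. Knuth's conjecture thus says that the expected number of repeats never exceeds $n-H_n$.

In the present paper we prove this bound. The asymptotic comparison in [2] is replaced by an exact one. We add one extra mark, which plays no part in the algorithm, and use it to reduce the conjecture to an inequality between two weighted counts. That inequality is proved by moving occurrences of the extra mark to a real woman.

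## 2 Description of the model

Let $M$ be a set of $k$ men and $W$ a set of $n$ women, with $1\le k\le n$. Each woman $w$ has a fixed strict order $\succ_w$ on $M$, and we call the collection of these orders the *profile*. The men have independent, uniformly random strict orders on $W$.

A *matching* is an injection $\mu:M\to W$. It is *stable* if there are no $m\in M$ and $w\in W$ such that $m$ prefers $w$ to $\mu(m)$, while $w$ is single or prefers $m$ to her husband.

In each step of the algorithm, a free man proposes to the best woman he has not yet tried. She keeps the better of him and her current partner, if she has one, and rejects the other. We use the following classical result [5, 10]; see also [6, Chapter 1].

> Whatever the order in which free men are chosen, the algorithm ends with the same stable matching $\mu^*$. This matching is *man-optimal*: every man likes $\mu^*$ at least as much as any other stable matching.

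Let $X_m$ be the number of proposals made by $m$, that is, the rank of $\mu^*(m)$ in his list, and put $X=\sum_{m\in M}X_m$.

Following Ergin [4], we call the profile *acyclic* if there are no distinct men $a,b,c$ and women $w,w'$ with
$$
a\succ_w b\succ_w c\qquad\text{and}\qquad c\succ_{w'}a. \tag{1}
$$
A profile of identical lists is acyclic. Our main result is the following.

**Theorem 1 (Minimal expected number of proposals).** *For every profile,*
$$
\mathbb E[X]\ \ge\ \sum_{s=n-k+1}^{n}\frac{n+1}{s+1}=(n+1)\,(H_{n+1}-H_{n+1-k}), \tag{2}
$$
*with equality if and only if the profile is acyclic. In particular, for $k=n$,*
$$
\mathbb E[X]\ge (n+1)H_n-n .
$$

The bound passes to groups of men, to all stable matchings and to random profiles.

**Corollary 2 (Ranks in stable matchings).** *Let the profile have any distribution, independent of the men's lists. Let $\mu$ be any stable matching, selected as a function of all the lists. For every fixed set $T$ of $t$ men, the expected sum of the ranks that the men in $T$ give to their wives in $\mu$ is at least $(n+1)(H_{n+1}-H_{n+1-t})$.*

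*Proof.* Condition on the profile. By man-optimality it suffices to treat $\mu^*$. Let only the men in $T$ propose until all of them are engaged, and admit the others afterwards. The first stage is the algorithm for the market $(T,W)$, so Theorem 1 bounds its expected number of proposals from below. The second stage can only add proposals. ∎

### 2.1 Outline

Section 3 introduces the Poissonian representation and computes the law of the outcome of the algorithm. Section 4 contains the proof of Theorem 1, and Section 5 lists some open problems.

## 3 Preliminaries

### 3.1 Notation

Put $f=n-k+1$ and $H_0=0$. We introduce a *dummy woman* $0$ and write $W_0=W\cup\{0\}$. Each man inserts $0$ into his list at an independent uniform position, so that the extended lists are independent uniform orders on $W_0$. The algorithm ignores the dummy, and ranks always refer to $W$.

For $w\in W_0$ define
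$$
D_w^*=\{m\in M:\ m\text{ prefers }w\text{ to }\mu^*(m)\}.
$$
For $w\in W$, this is the set of men whom $w$ rejects. The *outcome* of the algorithm is $\Gamma=(\mu^*,(D^*_w)_{w\in W_0})$.

A man $m$ is *uncontested* if $D^*_{\mu^*(m)}=\varnothing$, that is, if his wife receives no other proposal. Let $U$ be the number of uncontested men, and let $J$ be the number of uncontested men in $D_0^*$.

### 3.2 Poissonian representation of the proposals

Give each man an independent Poisson process of rate $n+1$, whose points carry independent uniform marks in $W_0$. Delete every point whose mark has occurred earlier in the same man's process. The remaining marks form a uniform order on $W_0$, which we take as his extended list. For a single man, this is the construction of [2].

Admit the men one at a time, each when all earlier men are engaged. Exactly one admitted man is then free at any moment before the end. Run only his process, and let him propose at each undeleted point with a mark in $W$. By the strong Markov property, the pieces that are run form a single marked Poisson process $\Pi$ of rate $n+1$, observed up to the time $\tau$ at which the algorithm ends.

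Let $R$ be the number of deleted points with marks in $W$ up to time $\tau$. Then $X+R$ is the number of all points of $\Pi$ with marks in $W$ up to that time. The next lemma gives two quantities that do not depend on the profile.

**Lemma 3 (Invariants).** *For every profile,*
$$
\sum_{m\in M}\sum_{j=1}^{n}\frac{\mathbb P(X_m\ge j)}{n-j+1}=H_n-H_{n-k}, \tag{3}
$$
*and*
$$
\mathbb P(D_0^*\ne\varnothing)=\frac{k}{n+1}. \tag{4}
$$

*Proof.* The first occurrence of a mark in $\Pi$ is never deleted, and a woman stays engaged once she has received a proposal. Hence $\tau$ is the first time at which $k$ different marks from $W$ have occurred in $\Pi$. Each mark occurs at rate one, so
$$
\mathbb E[\tau]=\sum_{s=n-k+1}^n\frac1s=H_n-H_{n-k}.
$$

We can also compute $\mathbb E[\tau]$ man by man. In the process of $m$, the time between the $(j-1)$-th and the $j$-th new mark from $W$ is exponential with rate $n-j+1$. It is independent of all the men's orders on $W$. It contributes to $\tau$ exactly when $X_m\ge j$. This proves (3).

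Finally, $D_0^*\neq\varnothing$ if and only if the mark $0$ occurs in $\Pi$ before $\tau$. This happens if and only if $0$ is among the first $k$ different marks of $\Pi$, which gives (4). ∎

By Wald's identity, $\mathbb E[X]+\mathbb E[R]=n(H_n-H_{n-k})$. For $k=n$, Theorem 1 is therefore the statement $\mathbb E[R]\le n-H_n$.

### 3.3 The law of the outcome

Consider a pair $\gamma=(\mu,(D_w)_{w\in W_0})$, where $\mu$ is a matching and $D_w\subseteq M$. If $D_{\mu(m)}\neq\varnothing$, the *successor* $\sigma(m)$ of $m$ is the member of $D_{\mu(m)}$ whom $\mu(m)$ likes best. Otherwise $m$ has no successor. We call $\gamma$ a *configuration* if it satisfies the following two conditions.

- **(C1)** $D_w=\varnothing$ for every single woman $w\in W$, and $m\succ_{\mu(m)}y$ for all $m\in M$ and $y\in D_{\mu(m)}$.
- **(C2)** The successor map has no cycle.

No condition is imposed on $D_0$. Let
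$$
r_m(\gamma)=\big|\{w\in W_0:\ m\in D_w\}\big| .
$$
Condition (C2) is the known criterion for man-optimality in terms of rotations [7] or stable improvement cycles [3]. We include its short proof.

**Lemma 4 (Law of the outcome).** *The outcome $\Gamma$ is always a configuration. For every configuration $\gamma$,*
$$
\mathbb P(\Gamma=\gamma)=\prod_{m\in M}\frac{r_m(\gamma)!\,(n-r_m(\gamma))!}{(n+1)!}>0. \tag{5}
$$

*Proof.* Call the extended lists *compatible* with $\gamma$ if each man $m$ prefers to $\mu(m)$ exactly those $w\in W_0$ for which $m\in D_w$. For a configuration, the probability of compatibility is the product in (5). For compatible lists, $\mu$ is stable if and only if (C1) holds. It remains to show that a stable $\mu$ equals $\mu^*$ if and only if (C2) holds.

Suppose that $\sigma$ has a cycle. For each $x$ on the cycle, marry $\mu(x)$ to $\sigma(x)$, and call the new matching $\mu'$. The men on the cycle strictly gain, and the others keep their wives. If a man $m$ prefers $w\in W$ to $\mu'(m)$, then $m\in D_w$. The husband of $w$ in $\mu'$ is either her old husband or her favourite in $D_w$, and he is not $m$. So she prefers him to $m$. Thus $\mu'$ is stable, and $\mu\neq\mu^*$.

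Conversely, suppose that $Z=\{x:\mu^*(x)\ne\mu(x)\}$ is nonempty. Every $x\in Z$ prefers $\mu^*(x)$ to $\mu(x)$, so $x\in D_{\mu^*(x)}$. By (C1), the woman $\mu^*(x)$ is married in $\mu$, and her husband there must lie in $Z$. Hence $\mu^*(Z)=\mu(Z)$.

Now fix $x\in Z$ and put $w=\mu(x)$. The husband $x'$ of $w$ in $\mu^*$ lies in $Z\cap D_w$, so $\sigma(x)$ exists. If $\sigma(x)\notin Z$, then $\sigma(x)\succ_w x'$, and $\sigma(x)$ prefers $w$ to his wife in $\mu^*$. This contradicts the stability of $\mu^*$. So $\sigma$ maps $Z$ into itself, and it has a cycle. ∎

By (5), moving a man from one set $D_w$ to another does not change the probability, provided that the result is again a configuration. The same is true of exchanging wives while keeping all the sets. These are the two operations used below.

## 4 Proof of Theorem 1

We first express $\mathbb E[X]$ through the dummy woman.

**Lemma 5 (Excess over the bound).** *For every profile,*
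$$
\mathbb E[X]-(n+1)(H_{n+1}-H_{n+1-k})=\frac{n+1}{f}\Big(\mathbb P(D_0^*\neq\varnothing)-\mathbb E[J]\Big). \tag{6}
$$

*Proof.* Fix a man $m$ and admit him last. When he enters, a set $F$ of $f$ women has received no proposal, and the algorithm ends at the first proposal to $F$. If $m$ makes this proposal, he is uncontested. Otherwise his wife lies outside $F$ and was engaged before he entered, so he is not uncontested.

The event $\{X_m\ge j\}$ is determined by the lists of the other men and the first $j-1$ women of $W$ in the list of $m$. On this event, none of these $j-1$ women is in $F$. Therefore
$$
\mathbb P(m\text{ is uncontested},\,X_m=j)=\frac{f}{n-j+1}\,\mathbb P(X_m\ge j). \tag{7}
$$
Summing (7) over $m$ and $j$, and using (3), gives $\mathbb E[U]=f(H_n-H_{n-k})$.

Given all the orders on $W$, a man with $X_m=j$ lies outside $D_0^*$ with probability $(n-j+1)/(n+1)$. Multiplying (7) by this factor and summing gives
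$$
\mathbb E[U-J]=\frac{f}{n+1}\,\mathbb E[X].
$$
Hence
$$
\mathbb E[X]=(n+1)(H_n-H_{n-k})-\frac{n+1}{f}\,\mathbb E[J].
$$
Since $(n+1)(H_{n+1}-H_{n+1-k})=(n+1)(H_n-H_{n-k})-k/f$, the claim follows from (4). ∎

It remains to show that $\mathbb E[J]\le\mathbb P(D_0^*\ne\varnothing)$. This does not hold outcome by outcome, because $D_0^*$ may contain many uncontested men. We proceed in three steps. In Section 4.1 we single out certain members of $D_0^*$ and show that there is at most one of them on average. In Section 4.2 we map the uncontested members of $D_0^*$ injectively to these men. Section 4.3 treats acyclic profiles, and Section 4.4 combines the results.

### 4.1 Anchors

In a configuration, the *trail* of a man $x$ is the sequence $x,\sigma(x),\sigma^2(x),\dots$, which is finite by (C2). A man $x\in D_0$ is an *anchor* if the following two conditions hold.

- **(A1)** His wife ranks every member of $D_0$ strictly above every member of $D_{\mu(x)}$.
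- **(A2)** His trail contains no other member of $D_0$.

Let $A(\gamma)$ be the set of anchors. An anchor is *least* if his own wife ranks him last among the members of $A(\gamma)$. Let $L(\gamma)$ be the number of least anchors. It can exceed one, since different wives use different orders.

**Lemma 6 (One least anchor on average).** *For every profile,*
$$
\mathbb E[L(\Gamma)]=\mathbb P(A(\Gamma)\ne\varnothing).
$$

*Proof.* Let $\gamma$ be a configuration with $A=A(\gamma)\neq\varnothing$. For a permutation $\pi$ of $A$, define $\gamma^\pi$ by giving each $x\in A$ the wife $\mu(\pi(x))$. All other marriages and all sets $D_w$ stay the same. We claim that $\gamma^\pi$ is a configuration with $A(\gamma^\pi)=A$.

Condition (C1) for $\gamma^\pi$ follows from (A1), because $A\subseteq D_0$.

Men outside $A$ keep their successors. The new successor of $x\in A$ is the old successor of $\pi(x)$, if there is one. By (A2), the trail of that successor in $\gamma$ avoids $D_0$. In particular it avoids $A$, so it is the same in $\gamma^\pi$. Thus the trail of $x$ in $\gamma^\pi$ is finite and contains no other member of $D_0$. Any cycle in $\gamma^\pi$ would have to pass through $A$, so (C2) holds. Moreover, every $x\in A$ satisfies (A1) and (A2) in $\gamma^\pi$.

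A man in $D_0\setminus A$ keeps his wife, and his trail is unchanged up to and including its first return to $D_0$. So he still violates (A1) or (A2). This proves the claim.

The configurations with at least one anchor therefore split into classes of the form $\{\gamma^\pi\}_\pi$. A class has $|A|!$ members, and they are equally likely by (5). Each of the $|A|$ women in $\mu(A)$ is married to her least favourite member of $A$ in exactly $(|A|-1)!$ of them. Hence $L$ has average one on every class. Since $L=0$ when there is no anchor, the lemma follows. ∎

### 4.2 Transferring rejections from the dummy

**Lemma 7 (Injection).** *For every profile,*
$$
\mathbb E[J]\le\mathbb E[L(\Gamma)].
$$

*Proof.* Let $\gamma$ be a configuration, and let $x\in D_0$ be a man whose wife $w=\mu(x)$ has $D_w=\varnothing$. We construct an equally likely configuration $\gamma'$ in which $x$ is a least anchor.

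List the members of $D_0$ in the order of $w$:
$$
y_1\succ_w y_2\succ_w\dots\succ_w y_\ell,\qquad x=y_p .
$$
Let $i$ be the smallest index in $\{p,\dots,\ell\}$ such that
$$
i=\ell,\quad\text{or the trail of }y_{i+1}\text{ in }\gamma\text{ avoids }\{y_1,\dots,y_i\}. \tag{8}
$$
Define $\gamma'$ by
$$
D_0'=\{y_1,\dots,y_i\},\qquad D_w'=\{y_{i+1},\dots,y_\ell\},
$$
keeping the matching and all other sets as in $\gamma$.

*The pair $\gamma'$ is a configuration, and $x$ is an anchor in it.* Since $i\ge p$, we have $x\in D_0'$. The woman $w$ ranks all of $D_0'$ above all of $D_w'$, which gives both (C1) and (A1). The only successor that can change is that of $x$. He has none in $\gamma$, and in $\gamma'$ he has the successor $y_{i+1}$ if $i<\ell$. By (8), the trail of $y_{i+1}$ in $\gamma$ avoids $D_0'$, and in particular $x$, so it is unchanged in $\gamma'$. This gives (C2) and (A2).

*The anchor $x$ is least.* Let $p<h\le i$. By the minimality of $i$, condition (8) fails at the index $h-1$. So the trail of $y_h$ in $\gamma$ meets $\{y_1,\dots,y_{h-1}\}\subseteq D_0'$. As $x$ has no successor in $\gamma$, every trail in $\gamma$ is an initial segment of the corresponding trail in $\gamma'$. Hence $y_h$ violates (A2) in $\gamma'$. It follows that $A(\gamma')\subseteq\{y_1,\dots,y_p\}$, and $w$ ranks $x=y_p$ last in this set.

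*The map preserves probability and is injective.* The men $y_{i+1},\dots,y_\ell$ were moved from $D_0$ to the previously empty set $D_w$. Thus $r_m(\gamma')=r_m(\gamma)$ for every $m$, and (5) gives $\mathbb P(\Gamma=\gamma')=\mathbb P(\Gamma=\gamma)$. We recover $\gamma$ from $(\gamma',x)$ by moving all of $D'_{\mu(x)}$ back into $D_0'$.

Now $\mathbb E[J]$ is the sum of $\mathbb P(\Gamma=\gamma)$ over all pairs $(\gamma,x)$ as above. Likewise, $\mathbb E[L(\Gamma)]$ is the sum of $\mathbb P(\Gamma=\gamma')$ over all pairs $(\gamma',x)$ in which $x$ is a least anchor of $\gamma'$. The injection $(\gamma,x)\mapsto(\gamma',x)$ proves the lemma. ∎

### 4.3 Acyclic profiles

The structure of acyclic profiles is known [4]. We derive the part that we need.

**Lemma 8 (Equality).** *If the profile is acyclic, then equality holds in (2).*

*Proof.* Call a pair of men *disputed* if two women order it differently. Every woman disagrees with some other woman about a disputed pair. Since (1) is excluded, the two men of such a pair are adjacent in every list.

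Two different disputed pairs are disjoint. Indeed, if $\{a,b\}$ and $\{b,c\}$ were both disputed, then $b$ would lie between $a$ and $c$ in every list. Two women who disagree about $\{a,b\}$ would then disagree about $\{a,c\}$, although $a$ and $c$ are not adjacent.

Thus $M$ splits into blocks of size one or two, each an interval in every list, and all women order the blocks in the same way. Admit the blocks in this order. No man ever displaces a man of an earlier block.

Suppose that $s$ women are single when a block enters. In a uniform list, the $j$-th best of these $s$ women has expected rank $j(n+1)/(s+1)$. The positions that they occupy are independent of their relative order.

A block of size one therefore contributes $(n+1)/(s+1)$ to $\mathbb E[X]$. In a block of size two, both men get their first choice among the $s$ women unless these choices coincide, which has probability $1/s$. In that case one of them gets his second choice. So the block contributes
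$$
\frac{n+1}{s+1}\Big(2+\frac1s\Big)=\frac{n+1}{s+1}+\frac{n+1}{s}.
$$
Summing over the blocks gives the right-hand side of (2). ∎

### 4.4 Proof of Theorem 1

Anchors belong to $D_0$ by definition. Lemmas 6 and 7 therefore give
$$
\mathbb E[J]\ \le\ \mathbb E[L(\Gamma)]\ =\ \mathbb P(A(\Gamma)\neq\varnothing)\ \le\ \mathbb P(D_0^*\ne\varnothing). \tag{9}
$$
Together with Lemma 5, this proves (2). By Lemma 8, equality holds for acyclic profiles.

Suppose now that the profile is not acyclic, and take $a,b,c,w,w'$ as in (1). Then $w\neq w'$. Choose a matching with $\mu(a)=w$ and $\mu(c)=w'$. Set
$$
D_w=\{b\},\qquad D_{w'}=\{a\},\qquad D_0=\{a,c\},
$$
and let all other sets be empty. Condition (C1) holds by (1). The only successors are $\sigma(c)=a$ and $\sigma(a)=b$, so (C2) holds too.

In this configuration $a$ violates (A1), because $b\succ_w c$, and $c$ violates (A2). So $D_0$ is nonempty but there is no anchor. The configuration has positive probability by Lemma 4. Hence the last inequality in (9) is strict, and by Lemma 5 so is (2). ∎

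## 5 Discussion

We have shown that, when the men's lists are uniformly random, a common list for the women minimizes the expected number of proposals. The only other minimizers arise by letting the women disagree within disjoint adjacent pairs of that list. Combined with Knuth's upper bound, this gives
$$
(n+1)H_n-n\ \le\ \mathbb E[X]\ \le\ (n-1)H_n+1
$$
for $k=n$ and every profile.

The result has a reading in school choice. Suppose that each school has one seat, that there are at least as many seats as students, and that students rank the schools independently and uniformly. By Corollary 2, a single common lottery then gives the smallest expected average rank among all stable assignment rules with strict priorities independent of the students' lists. This holds for every market size.

Several questions remain. If there are more men than women, every woman rejects someone, so there are no uncontested men and Lemma 5 has no direct analogue. We do not know whether a common list is still optimal in that case, or when women have capacities larger than one. It would also be interesting to identify the profiles that maximize $\mathbb E[X]$. By (6), these are the profiles that minimize $\mathbb E[J]$.
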